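\documentclass[aps,prl]{revtex4-2}
\usepackage{amsmath}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\rme}{{\rm e}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cL}{{\cal L}}

\begin{document}

\title{Exact scattering fidelity of disordered waveguides:\\
From Fermi golden rule decay to localization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The scattering fidelity of a chaotic cavity follows random matrix theory because
its wave functions are ergodic. We calculate it without ergodicity, for a long
disordered waveguide with isotropic mode mixing. The result is a single integral
of elementary functions. It is exact for all times, all perturbation strengths
and any number of modes, with or without time-reversal symmetry, and it covers
both perfect and weak coupling. For strong perturbations the golden rule decay
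ends well before the Heisenberg time. The final decay is exponential, with a rate
linear in the perturbation. In the perturbative regime the scattering fidelity
approaches the fidelity amplitude of the closed system at perfect coupling, and a
different function at weak coupling.
\end{abstract}

\maketitle

The sensitivity of a wave to small changes of the medium is a central theme of
quantum chaos. Following Peres~\cite{Per84}, it is measured by the fidelity
amplitude
\begin{equation}\label{eq:fid}
f(t)=\la\psi|\,\rme^{\rmi Ht}\,\rme^{-\rmi H't}\,|\psi\ra ,
\end{equation}
where $H$ and $H'$ are the unperturbed and the perturbed Hamiltonian. In a chaotic
cavity $f$ decays at the golden rule rate up to the Heisenberg time, and as a
Gaussian afterwards~\cite{Gor06}.

Sch\"afer, Gorin, Seligman and St\"ockmann~\cite{Sch05} made this quantity
accessible to microwave experiments. They introduced the scattering fidelity, the
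normalized cross-correlation of two scattering matrices in the time domain. For a
chaotic cavity with weakly coupled antennas they found that it approaches $f$ and
agrees with random matrix theory. That theory now includes exact solutions for
$f$~\cite{Sto04} and for perturbations of the coupling~\cite{Koe10}, an identity
linking $f$ to parametric level correlations~\cite{Koh08}, and rigorous results
for Wigner matrices~\cite{Erd24}. All of these assume wave functions that fill the
whole system.

For extended systems only limiting cases are known. The diffusive regime has been
treated with diagrams~\cite{Ada03}. Bodyfelt \emph{et al.}~\cite{Bod09} measured
the scattering fidelity of a waveguide with localized states. They described it by
a closed-system law that rests on first-order perturbation theory and on the
eigenfunction statistics of thick wires~\cite{Fyo94}. The case of a single mode
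was solved in the theory of time reversal in changing layered media~\cite{Alf04}.
For several modes there are exact results without perturbation, for the reflected
pulse~\cite{Tit00}, the return probability~\cite{Kha17} and the form
factor~\cite{Mar18}.

Here we solve the perturbed problem for any number of modes, assuming neither
ergodicity nor weak coupling nor a small perturbation. We first state the result
and discuss its regimes, and then derive it. Finally we return to the question of
Ref.~\cite{Sch05} and determine which quantity of the closed system is being
measured. The work is entirely analytical.

We use the isotropic model of Dorokhov, Mello, Pereyra and Kumar
(DMPK)~\cite{DMPK} with $M$ modes. The index $\beta$ is 1 with time-reversal
symmetry and 2 without it, and we put $m=1+\beta(M-1)/2$. The unit of length is
$m$ mean free paths, so that the localization length is 2. The unit of time is the
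duration of a free round trip over unit length. As the length $L$ of the sample
grows, the $M\times M$ matrices $\Phi$ and $\Psi$ of incoming and outgoing
amplitudes obey the Stratonovich equations
\begin{equation}\label{eq:model}
\rmd\Psi=\rmi\bigl(\tfrac12E\,\rmd L+\rmd\tilde A\bigr)\Psi+\rmd B\,\Phi ,\qquad
\rmd\Phi=-\rmi\bigl(\tfrac12E\,\rmd L+\rmd A\bigr)\Phi+\rmd B^\dagger\Psi .
\end{equation}
The Hermitian matrix $A$ describes forward scattering and the complex matrix $B$
backscattering. They are independent Brownian motions with
$\la\rmd B_{ab}\rmd B_{cd}\ra=0$ and
\begin{equation}
\la\rmd A_{ab}\rmd A_{cd}\ra=\tfrac12\beta\nu\,\delta_{ad}\delta_{bc}\,\rmd L ,\qquad
\la\rmd B_{ab}\rmd B^*_{cd}\ra=\tfrac12\bigl[\beta\,\delta_{ac}\delta_{bd}
 +(2-\beta)\,\delta_{ad}\delta_{bc}\bigr]\rmd L ,
\end{equation}
where $\nu\ge0$ is arbitrary. For $\beta=1$ one has $\tilde A=A^T$ and $B=B^T$.
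For $\beta=2$, $\tilde A$ is an independent copy of $A$. The reflection matrix
$S=\Psi\Phi^{-1}$ then satisfies
\begin{equation}\label{eq:ric}
\rmd S=\rmi ES\,\rmd L+\rmi(\rmd\tilde A\,S+S\,\rmd A)+\rmd B-S\,\rmd B^\dagger S .
\end{equation}
For $L\to\infty$ it is the full scattering matrix of a sample that is perfectly
coupled to a clean lead.

The perturbed sample has the same statistics. Its disorder is
$B'=\rho B+(1-\rho^2)^{1/2}B_1$ with an independent copy $B_1$ and $0<\rho\le1$.
The forward scattering is perturbed in the same way, with a coefficient
$\rho_{\rm f}$. We define
\begin{equation}\label{eq:par}
\Lambda=1+\nu(1-\rho_{\rm f}),\qquad \cosh\alpha=\Lambda/\rho,\qquad
\Omega=\rho\sinh\alpha,\qquad \eta=\tfrac12\beta\Omega t .
\end{equation}
The parameter $\alpha\ge0$ is the perturbation strength. If a random potential $V$
is replaced by $V\cos\lambda+V_1\sin\lambda$, then
$\rho=\rho_{\rm f}=\cos\lambda$, and
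$\Omega\simeq\alpha\simeq(1+\nu)^{1/2}\lambda$ for small $\lambda$.

The cross-correlation function $\hat C$ and the scattering fidelity amplitude
$f_{\rm s}$ are defined by
\begin{equation}\label{eq:def}
\la\tr S(E)S'(E')^\dagger\ra=\int_0^\infty\hat C(t)\,\rme^{-zt}\,\rmd t ,\qquad
f_{\rm s}(t)=\frac{\hat C(t)}{\hat C_0(t)} .
\end{equation}
Here $E$ and $E'$ lie in the upper half plane, $z=-\rmi(E-E'^*)$, and $\hat C_0$
is the autocorrelation function. By isotropy, $\la S_{ab}S'^*_{ab}\ra$ is a
constant multiple of the trace. Thus $f_{\rm s}$ equals the amplitude $f_{ab}$ of
Ref.~\cite{Sch05} for every pair $a,b$. Uniform absorption cancels in the ratio.

Our main result is that, for all $M$, $t>0$ and $\alpha>0$,
\begin{equation}\label{eq:main}
\hat C(t)=\frac{\beta\rho M\sinh^2\alpha}{2\sinh\eta}\int_0^\pi\frac{\rmd\phi}{\pi}\;
\omega\,R^{M-1}\,
\frac{\cosh\eta-\cosh\alpha\cos\phi}{[\cosh(\alpha+\eta)-\cos\phi]^2}\,,
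\end{equation}
where
\begin{equation}\label{eq:R}
R=\frac{\cosh(\alpha-\eta)-\cos\phi}{\cosh(\alpha+\eta)-\cos\phi}\,,\qquad
\omega=\frac{\sin^2\phi}{\sin^2\phi+\sinh^2\eta}\quad(\beta=1),\qquad
\omega=1\quad(\beta=2).
\end{equation}
The autocorrelation function follows by putting $\phi=\alpha p$ and letting
$\alpha\to0$ at fixed $\tau=\beta t/2$:
\begin{equation}\label{eq:auto}
\hat C_0(t)=\frac{M}{\pi t}\int_{-\infty}^\infty\rmd p\;\omega_0\,(p^2+\tau^2-1)\,
\frac{[p^2+(\tau-1)^2]^{M-1}}{[p^2+(\tau+1)^2]^{M+1}}\,,
\end{equation}
with $\omega_0=p^2/(p^2+\tau^2)$ for $\beta=1$ and $\omega_0=1$ for $\beta=2$. At
long times $\hat C_0\simeq M/t^2$, in agreement with Ref.~\cite{Tit00}. For $M=1$,
the case of Ref.~\cite{Alf04}, both values of $\beta$ give
$\hat C=\rho\sinh^2\alpha/\sinh^2(\alpha+\Omega t)$.

Consider first the perturbative regime, $\alpha\to0$ at fixed $s=\Omega t$. Then
$R\to1$, so that $\hat C/M$ reduces to its single-mode form, and
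\begin{equation}\label{eq:pert}
f_{\rm s}\to s^2/\sinh^2 s .
\end{equation}
This is the function used in Ref.~\cite{Bod09}. Here it is obtained for the
scattering fidelity itself, for every $M$.

The crossover to the golden rule regime is clearest in a thick waveguide,
$M\to\infty$ at fixed $a=M\alpha$ and $\eta$. In this limit
$R^M\to\exp[-2a\sinh\eta/(\cosh\eta-\cos\phi)]$. We substitute
$(\cosh\eta-\cos\phi)(\cosh\eta+\cos\theta)=\sinh^2\eta$ in Eq.~(\ref{eq:main})
and $p=\tau\tan(\theta/2)$ in Eq.~(\ref{eq:auto}), and obtain
\begin{equation}\label{eq:thick}
f_{\rm s}=\frac{\eta^2}{\sinh^2\eta}\;\rme^{-2a(\coth\eta-1/\eta)}\;
\frac{g_\beta(2a/\sinh\eta,\cosh\eta)}{g_\beta(2a/\eta,1)}\,.
\end{equation}
Here $g_2(k,h)=I_0(k)$ is a modified Bessel function and
\begin{equation}
g_1(k,h)=\int_0^\pi\frac{\rmd\theta}{\pi}\,
\frac{\sin^2\theta\;\rme^{-k\cos\theta}}{1+h^2+2h\cos\theta}\,.
\end{equation}
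For large $a$ the integrals are dominated by $\theta$ near $\pi$. At fixed $a\eta$
this gives the golden rule decay $f_{\rm s}=\rme^{-\Gamma t}$ with
$\Gamma=\beta M\alpha^2/2$. At fixed $\eta$ it gives
\begin{equation}\label{eq:tanh}
\ln f_{\rm s}=-2a\tanh(\eta/2)+O(\ln a).
\end{equation}
Let $t_H=2M$ be the Heisenberg time of one localization length, so that
$\Gamma t_H=\beta a^2$. According to Eq.~(\ref{eq:tanh}), the golden rule decay
ends at $t\sim t_H/(\beta a)\ll t_H$, and $f_{\rm s}$ then levels off near
$\rme^{-2a}$. For any $M$ and $\alpha$, the limit $t\to\infty$ of
Eq.~(\ref{eq:main}) is
\begin{equation}\label{eq:tail}
f_{\rm s}\simeq4\rho\,t^2\sinh^2\alpha\;\rme^{-2M\alpha-2\Omega t}.
\end{equation}
The Gaussian tail of the cavity is thus replaced by an exponential one. Its rate
$2\Omega$ is linear in $\lambda$ for small $\lambda$, whereas $\Gamma$ is
quadratic.

We now derive Eq.~(\ref{eq:main}). Without perturbation, an imaginary energy
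difference acts as absorption, and the reflection eigenvalues of an absorbing
waveguide are governed by a Laguerre ensemble~\cite{Bee96,Tit00}. We show that the
perturbed problem is governed by a Jacobi ensemble.

Let $F(S,S'^\dagger)$ be holomorphic in both arguments for $\|S\|,\|S'\|<1$.
Assume that it is invariant under the joint change of basis $S\to U_1SU_2$,
$S'\to U_1S'U_2$ with unitary $U_1,U_2$, where $U_1=U_2^T$ for $\beta=1$. Such a
function is determined by its values at $S'=S$. There it is a symmetric analytic
function of the eigenvalues $x_i$ of $SS^\dagger$. In It\^o form,
Eq.~(\ref{eq:ric}) has the drift $[\rmi E-(1+\nu)m]S$, and
\begin{equation}
\la\rmd S_{ab}\rmd S_{cd}\ra=-(1+\nu)\bigl[\beta S_{ad}S_{cb}
+(2-\beta)S_{ac}S_{bd}\bigr]\rmd L .
\end{equation}
In each factor $1+\nu$ the first term comes from $B$ and the second from $A$. The
generator of the pair $(S,S'^\dagger)$, acting on $F$, therefore has four parts:

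(i) The disorder terms that involve only one of the two matrices give
$(1+\nu)\cL_0$, where $\cL_0$ preserves the degree in $x$.

(ii) The cross terms of $B$ and $B'$ give $\rho(\cL_-+\cL_+)$. The operator
$\cL_-$ pairs $\rmd B$ with $\rmd B'^\dagger$ and lowers the degree by one. The
operator $\cL_+$ pairs the two quadratic terms and raises it by one.

(iii) The cross term of the forward scattering is proportional to $\rho_{\rm f}$.
At $\rho_{\rm f}=1$ forward scattering is a joint change of basis and cannot alter
$F$. Hence this term is $-\rho_{\rm f}\nu\cL_0$.

(iv) The energies give $-z\sum_ix_i\partial_i$, where
$\partial_i=\partial/\partial x_i$.

For identical samples and $z=0$ the generator is the DMPK operator~\cite{DMPK},
which in these variables reads
\begin{equation}
\cL_-+\cL_0+\cL_+=\frac1J\sum_i\partial_i\,x_i(1-x_i)^2J\,\partial_i ,\qquad
J=\prod_{i<j}|x_i-x_j|^\beta\prod_i(1-x_i)^{-2m}.
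\end{equation}
Sorting its terms by degree identifies $\cL_-$, $\cL_0$ and $\cL_+$. With
$Q(x)=1-2x\cosh\alpha+x^2$, the full generator
$\cL=\Lambda\cL_0+\rho(\cL_-+\cL_+)-z\sum_ix_i\partial_i$ becomes
\begin{align}
\frac{\cL}{\rho}&=\sum_i\Bigl\{x_iQ(x_i)\Bigl[\partial_i^2
 +\sum_{j\ne i}\frac{\beta}{x_i-x_j}\partial_i\Bigr]
 +\Bigl[1+\Bigl((2m-4)\cosh\alpha-\frac z\rho\Bigr)x_i+(3-2m)x_i^2\Bigr]\partial_i\Bigr\}
\nonumber\\
&=\frac1W\sum_i\partial_i\,x_iQ(x_i)\,W\,\partial_i ,\label{eq:gen}
\end{align}
where
\begin{equation}
W=\prod_{i<j}|x_i-x_j|^\beta\prod_iQ(x_i)^{-m}\,y_i^{u},\qquad
y_i=\frac{1-x_i\rme^{\alpha}}{1-x_i\rme^{-\alpha}}\,,\qquad u=\frac{z}{2\Omega}\,.
\end{equation}
The second line of Eq.~(\ref{eq:gen}) follows from
$\rmd\ln y/\rmd x=-2\sinh\alpha/Q(x)$.

The eigenvalues of $SS'^\dagger$ are complex, so $W$ is not their distribution.
It nevertheless gives the correct averages, as we now show. Take $z$ real with
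$u>m$; other energies follow by analytic continuation. Let
$F_L(S_0,S_0'^\dagger)$ be the average of $F$ for samples of length $L$ that are
terminated by reflectors $S_0$ and $S_0'$. This function is again holomorphic and
invariant, and it obeys the backward equation $\partial_LF_L=\cL F_L$. Put
$S_0'=S_0$ and integrate with weight $W$ over $0<x_i<\rme^{-\alpha}$. By
Eq.~(\ref{eq:gen}) the right-hand side reduces to boundary terms. These vanish,
because $x_iQ(x_i)W$ is zero at both ends and $W$ is zero at $x_i=x_j$. Hence
$\int F_LW$ does not depend on $L$.

On the other hand, Eq.~(\ref{eq:model}) gives
$\rmd(\Phi^\dagger\Phi-\Psi^\dagger\Psi)
={\rm Im}E\,(\Phi^\dagger\Phi+\Psi^\dagger\Psi)\,\rmd L$. The transmission matrix
of the sample therefore has norm at most $\rme^{-L\,{\rm Im}E/2}$. Summing the
multiple reflections, we see that the termination changes $S$ by at most
$\rme^{-L\,{\rm Im}E/2}/(1-\|S_0\|)$. For bounded $F$ it follows that $F_L$
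converges, uniformly on the integration domain, to the average $\la F\ra$ for the
semi-infinite sample. Thus $\la F\ra=\int FW/\!\int W$.

We now put $\zeta=\rme^{-2\alpha}$ and change variables to $y_i$, using
$x_i=\rme^{-\alpha}(1-y_i)/(1-\zeta y_i)$. All powers of $1-\zeta y_i$ cancel,
because $\beta(M-1)+2=2m$. What remains is the Jacobi density proportional to
\begin{equation}\label{eq:jac}
\prod_{i<j}|y_i-y_j|^\beta\prod_iy_i^{u-m},\qquad 0<y_i<1 .
\end{equation}
This determines the averages of all products of traces of powers of
$SS'^\dagger$. In particular,
\begin{equation}\label{eq:trace}
\la\tr SS'^\dagger\ra=\Bigl\la\sum_ix_i\Bigr\ra
=-\sinh\alpha\;\partial_\alpha\Bigl\la\sum_i\ln\frac{1-\zeta y_i}{1-\zeta}\Bigr\ra ,
\end{equation}
where the derivative is taken at fixed $u$.

To pass to the time domain we use Euler's integral and Euler's transformation for
the hypergeometric function of matrix argument~\cite{Mui82}. For the density
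(\ref{eq:jac}) they state that
\begin{equation}\label{eq:euler}
\Bigl\la\prod_i(1-\zeta y_i)^{-c}\Bigr\ra={}_2F_1(c,u;u+m;\zeta{\bf 1})
=(1-\zeta)^{M(m-c)}\,{}_2F_1(u+m-c,m;u+m;\zeta{\bf 1}).
\end{equation}
The last function is a series over partitions $\kappa$ with at most $M$ rows:
\begin{equation}
{}_2F_1(u+m-c,m;u+m;\zeta{\bf 1})=\sum_\kappa d_\kappa\,\zeta^{|\kappa|}
\prod_{(i,j)\in\kappa}\Bigl(1-\frac{c}{u+e_{ij}}\Bigr),\qquad
e_{ij}=j+\tfrac12\beta(M-i).
\end{equation}
In terms of Schur functions, $d_\kappa=s_{2\kappa}(1^M)$ for $\beta=1$ and
$d_\kappa=s_\kappa(1^M)^2$ for $\beta=2$~\cite{Mui82,Mac95}. The numbers
$p_\kappa=(1-\zeta)^{Mm}d_\kappa\zeta^{|\kappa|}$ sum to one. To first order in
$c$, Eq.~(\ref{eq:euler}) shows that the last average in Eq.~(\ref{eq:trace})
equals $\sum_\kappa p_\kappa\sum_{(i,j)\in\kappa}(u+e_{ij})^{-1}$. Each term is
the Laplace transform of $2\Omega\,\rme^{-2\Omega te_{ij}}$. Summing the geometric
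series along each row, we find
\begin{equation}\label{eq:N}
\hat C(t)=\frac{2\rho\sinh^2\alpha}{q^{-2/\beta}-1}\;\partial_\alpha
\sum_\kappa p_\kappa\sum_{i=1}^Mq^{\mu_i+M-i},\qquad
q=\rme^{-2\eta},\quad\mu=2\kappa/\beta ,
\end{equation}
with the derivative now at fixed $q$.

The remaining sum is evaluated with a difference operator, following the method of
Ref.~\cite{Bor14}. Let ${\cal T}_i$ replace the variable $\xi_i$ by $q\xi_i$. The
Schur function $s_\mu(\xi)$ is an eigenfunction of
\begin{equation}
{\cal D}=\sum_i\prod_{j\ne i}\frac{q\xi_i-\xi_j}{\xi_i-\xi_j}\;{\cal T}_i
\end{equation}
with eigenvalue $\sum_iq^{\mu_i+M-i}$~\cite{Mac95}. At $\xi_i=\rme^{-\alpha}$, the
$p_\kappa$ are the normalized terms of the Littlewood and Cauchy sums
\begin{equation}
Z_1=\sum_\kappa s_{2\kappa}(\xi)=\prod_{i\le j}\frac1{1-\xi_i\xi_j}\,,\qquad
Z_2=\sum_\kappa s_\kappa(\xi)\,s_\kappa(\rme^{-\alpha},\dots,\rme^{-\alpha})
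=\prod_i\frac1{(1-\xi_i\rme^{-\alpha})^M}\,.
\end{equation}
The double sum in Eq.~(\ref{eq:N}) is therefore ${\cal D}Z_\beta/Z_\beta$. We
write its $M$ terms as residues at $w=\xi_i$ and then set $\xi_i=\rme^{-\alpha}$.
The result is $(1-\Theta)/(1-q)$, with
\begin{equation}\label{eq:cont}
\Theta=\oint_{|w|=\rme^\eta}\frac{\rmd w}{2\pi\rmi\,w}
\left[\frac{(qw-\rme^{-\alpha})(1-w\rme^{-\alpha})}
{(w-\rme^{-\alpha})(1-qw\rme^{-\alpha})}\right]^M
\left(\frac{1-qw^2}{1-q^2w^2}\right)^{2-\beta}.
\end{equation}
The contour encloses only $w=\rme^{-\alpha}$ and $w=0$, and the residue at $w=0$
is 1. For $w=\rme^{\eta+\rmi\phi}$ the square bracket equals $R$. For $\beta=1$
the part of the last factor that is even in $\phi$ equals $\omega(1+q)/(2q)$.
Since $q/(1-q)^2=1/(4\sinh^2\eta)$, we obtain in both cases
\begin{equation}
\hat C(t)=-\frac{\beta\rho\sinh^2\alpha}{4\sinh^2\eta}\;\partial_\alpha
\int_0^\pi\frac{\rmd\phi}{\pi}\,\omega\,R^M .
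\end{equation}
Carrying out the derivative gives Eq.~(\ref{eq:main}).

We turn to the closed system. A sample of length $L$ is terminated by $S_0=1$ at
one end and by a mirror $\Phi=U\Psi$ at the other. The matrix $U$ is drawn from
the circular ensemble of index $\beta$ and is the same for both samples. The
levels $E_n$ are the zeros of $D(E)=\det\Phi\,\det(1-US)$, and
$\partial_E\ln D=\sum_n(E-E_n)^{-1}$. The Heisenberg time of the whole sample is
$ML$. The cross form factor $K(t)$ is defined by writing the covariance of
$\partial_E\ln D(E)$ and $[\partial_{E'}\ln D'(E')]^*$ as
$ML\int_0^\infty K(t)\,\rme^{-zt}\rmd t$.

By Eq.~(\ref{eq:model}), the fluctuating part of $\ln\det\Phi$ is
$-\rmi\,\tr A+\int\tr(\rmd B^\dagger S)$, where the integral is of It\^o type.
Averaging over the overall phase of $U$ shows that $\ln\det(1-US)$ is uncorrelated
with $\ln\det\Phi'$ and has variance at most $\pi^2M^2/6$. Therefore
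\begin{equation}\label{eq:cov}
\lim_{L\to\infty}\frac1L\,{\rm cov}\bigl[\ln D(E),\ln D'(E')^*\bigr]
=\tfrac12\beta\nu\rho_{\rm f}M+\rho\,\la\tr SS'^\dagger\ra .
\end{equation}
Differentiating with respect to $E$ and $E'^*$ gives
\begin{equation}\label{eq:K}
K(t)=\rho\,t^2\hat C(t)/M ,\qquad\text{and hence}\qquad
K(t)/K_0(t)=\rho f_{\rm s}(t),
\end{equation}
where $K_0$ is the form factor without perturbation. The scattering fidelity at
perfect coupling thus measures a spectral property of the closed system, at all
times and perturbation strengths. Equations~(\ref{eq:main}) and (\ref{eq:K}) also
extend the form factors of Ref.~\cite{Mar18} to two different samples and to
finite $M$.

In the perturbative regime we can also calculate the amplitude (\ref{eq:fid}),
averaged with equal weight over the levels. We let $\alpha\to0$ at fixed $s$ and
$L$, and then $L\to\infty$. In the first limit $f$ becomes the average of
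$\exp[-\rmi(E'_n-E_n)t]$, with first-order level shifts. Let $(\varphi,\psi)$ be
the amplitude vectors of a level, and $I=|\varphi|^2=|\psi|^2$ its intensity at a
distance $r$ from the mirror $U$, with $I(0)=1$. Equation~(\ref{eq:model}) gives
\begin{equation}
(E'_n-E_n)\,T=-\int\bigl[\varphi^\dagger\rmd\delta A\,\varphi
+\psi^\dagger\rmd\delta\tilde A\,\psi+2\,{\rm Im}\,\psi^\dagger\rmd\delta B\,\varphi\bigr],
\qquad T=\int I\,\rmd r ,
\end{equation}
where $\delta A=A'-A$, and so on. For $\beta=1$ we have $\psi=\varphi^*$ up to a
phase. For a given unperturbed sample the shift is therefore Gaussian, with
variance $2[\nu(1-\rho_{\rm f}^2)+1-\rho^2]P\simeq2\alpha^2P$, where
$P=T^{-2}\int I^2\rmd r$ is the inverse participation ratio. The eigenphases of
$US$ are uniformly distributed and move with velocity $T$ as $E$ increases, so the
levels are sampled with weight $T$. Hence $f=\la T\rme^{-s^2P}\ra/\la T\ra$.

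The statistics of $I$ does not depend on $M$ or $\beta$. For real $E$, It\^o's
formula gives
$\rmd(\Phi^\dagger\Phi)=\Phi^\dagger(\rmd B^\dagger S+S^\dagger\rmd B+2m\,\rmd L)\Phi$
with unitary $S$. By isotropy, the process $\Phi^\dagger\Phi$ has the law of
$\Xi^\dagger\Xi$, where
\begin{equation}
\rmd\Xi=(\rmd X+\tfrac34m\,\rmd L)\,\Xi ,\qquad
\rmd X=\tfrac12(\rmd B+\rmd B^\dagger),\qquad(\rmd X)^2=\tfrac12m\,\rmd L .
\end{equation}
The random mirror makes the eigenvectors of $US$ isotropic. Thus
$I(r)=|\Xi_{L-r}\Xi_L^{-1}e|^2$ with an independent random unit vector $e$, which
is real for $\beta=1$. Each step $\rmd r$ multiplies the vector by an independent
factor $1-\rmd X-\frac14m\,\rmd r$. It follows that
$\rmd I=\sqrt2\,I\,\rmd{\cal B}$ with a standard Brownian motion ${\cal B}$, and
so $I=\exp(\sqrt2\,{\cal B}_r-r)$ and $\la T\ra=L$.

Now write the weight as $T=\int I(r_0)\,\rmd r_0$. Weighting with $I(r_0)$
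reverses the drift of $\ln I$ on $(0,r_0)$. For $L\to\infty$ the profile seen from
$r_0$ therefore consists of two independent copies of $I$, one on each side, as in
the single-mode problem of Ref.~\cite{Rif18}. Let $T_1$ and $T_2$ be their
integrals. With $\int I\,\rmd r$ as the time variable, each copy has the generator
$I\partial_I^2$ and is absorbed at $I=0$ at time $T_i$. The Feynman--Kac equation
$\partial_Tv=I\partial_I^2v-b^2Iv$, with $v=1$ at $I=0$ and $v=0$ at $T=0$, is
solved by $v=\exp(-Ib\coth bT)$. At $I=1$ this is the average of
$\exp(-b^2\int I^2\rmd r)$ restricted to $T_i<T$. Consequently
\begin{equation}\label{eq:closed}
f=\int_0^\infty\!\!\int_0^\infty\prod_{i=1}^2
\frac{b^2\,\rme^{-b\coth bT_i}}{\sinh^2bT_i}\,\rmd T_i\,\bigg|_{b=s/(T_1+T_2)}
=\frac{s^2}{\sinh^2s}\,.
\end{equation}
In the last step we used $b$ and $\sigma=bT_1\in(0,s)$ as variables, with Jacobian
$s/b^3$, together with
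$\coth\sigma+\coth(s-\sigma)=\sinh s/[\sinh\sigma\sinh(s-\sigma)]$. For thick
wires this law is known~\cite{Fyo94,Bod09}. The calculation shows that it holds
for every $M$, with the same $s$ as in Eq.~(\ref{eq:pert}). At perfect coupling
the scattering fidelity therefore approaches the fidelity amplitude of the closed
system, without any adjustable parameter.

Weak coupling leads to a different answer. Place a weak directional coupler deep
inside the closed sample, and let $S$ and $\tilde S$ be the reflection matrices of
the two parts. The coupler injects a wave towards the first part and detects the
wave that returns from it. To lowest order the signal is proportional to
$Y=S(1-\tilde SS)^{-1}$. We define $\hat C_{\rm w}$ and $f_{\rm w}$ by
Eq.~(\ref{eq:def}) with $Y$ in place of $S$.

The determinant $D$ depends on the first part through
$\det\Phi\,\det(1-\tilde SS)$. By Eqs.~(\ref{eq:model}) and (\ref{eq:ric}), an
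increment $\delta B$ at the coupler changes $\ln D$ by
$\tr(Y\delta B^\dagger)-\tr(\tilde Y\delta B)$, where
$\tilde Y=(1-\tilde SS)^{-1}\tilde S$. For Gaussian disorder, the derivative of a
covariance with respect to $\rho$ is the mean scalar product of the two gradients.
The derivative of Eq.~(\ref{eq:cov}) is thus
$\la\tr YY'^\dagger+\tr\tilde Y\tilde Y'^\dagger\ra$. The two terms are equal by
left--right symmetry, so that
\begin{equation}\label{eq:weak}
\hat C_{\rm w}(t)=\tfrac12\,\partial_\rho\bigl[\rho\,\hat C(t)\bigr]
=\frac{M}{2t^2}\,\partial_\rho K(t)\qquad\text{at fixed }\Lambda .
\end{equation}
This is the counterpart of the cavity identity of Ref.~\cite{Koh08}. Together with
Eq.~(\ref{eq:main}) it gives $f_{\rm w}$ for all $M$, $t$ and $\alpha$.

To take the perturbative limit, regard $K$ as a function of $s$ and
$\epsilon=\alpha/s$. The residue of Eq.~(\ref{eq:cont}) at $w=\rme^{-\alpha}$ shows
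that $K$ is an entire function divided by powers of $\sinh\eta$, $\cosh\eta$,
$\sinh(\alpha+\eta)$ and $\sinh(\alpha+2\eta)$. The substitution $w\to1/w$ shows
that it is even in $s$, and by Eq.~(\ref{eq:auto}) it is finite at $s=0$. Hence
$K$ is analytic in $s^2$ and $\epsilon$ near $\epsilon=0$, where it equals
$s^2/\sinh^2s$. Since $s^2=(\Lambda^2-\rho^2)t^2$ and
$\partial_\rho\epsilon=O(1/t)$, we have
$\hat C_{\rm w}=-\rho M\,\partial K/\partial(s^2)+O(t^{-3})$ for bounded $s$,
including $s=0$. After normalization,
\begin{equation}\label{eq:weakpert}
f_{\rm w}\to\frac{3\,(s\coth s-1)}{\sinh^2s}\,.
\end{equation}
By Eq.~(\ref{eq:closed}) this is the level average
$\la P\rme^{-s^2P}\ra/\la P\ra$. A local probe gives extra weight to compact
states, and these have the largest level shifts. Its signal starts as $1-2s^2/5$,
compared with $1-s^2/3$ for $f$, and at large $s$ it falls below $f$ by a factor
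$3/s$. In an ergodic cavity $P$ does not fluctuate, so this bias does not arise in
the setting of Ref.~\cite{Sch05}.

In summary, we have obtained the scattering fidelity of a disordered waveguide
exactly, from golden rule decay to the localized regime. It is tied to the closed
system by the identities (\ref{eq:K}) and (\ref{eq:weak}). With localization, the
closed-system fidelity amplitude is recovered at perfect coupling, whereas a weak
local probe yields Eq.~(\ref{eq:weakpert}). The solution is exact within the
isotropic model and for long samples. We have not solved the crossover at finite
length to the chaotic cavity, and we have obtained the amplitude (\ref{eq:fid})
itself only in the perturbative regime. The early end of the golden rule decay,
Eq.~(\ref{eq:tanh}), and the tail (\ref{eq:tail}) are predictions that a microwave
waveguide with movable scatterers could test.

\end{document}
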